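\documentclass[vecphys]{svmult}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title*{Eigenmode Selection in the Decision-By-Majority Process on Modular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

The final state of the decision-by-majority process is derived from the
initial state on stochastic block networks with $n$ vertices and degrees of
order $d$, for all $n^{\varepsilon}\le d=o(n)$. The initial modes are proved to
grow linearly for about $k=\log n/\log d$ steps and then to saturate. When
expected degrees are equal, each eigenmode competes with its initial amplitude
multiplied by the $k$th power of its eigenvalue. For two symmetric communities
with eigenvalue ratio $\theta$, the two opinions therefore coexist with
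limiting probability $(2/\pi)\arctan|\theta|^{k}$. When degrees are unequal,
the decisive direction need not be the leading eigenvector, which can predict
the winner hardly better than a coin toss.

\section{Introduction}

In the decision-by-majority process, also called majority dynamics, every
vertex of a network repeatedly takes the more common opinion of its neighbors.
The process may end in consensus or with both opinions present. The basic
problem is to tell from the initial state which outcome will occur.

Uchida and Shirayama \cite{US} approached this problem by expanding the
initial state in eigenvectors of the adjacency matrix. From simulations they
concluded that the amplitude of the leading mode predicts the final state, and
that coexistence arises when another mode is initially stronger than the
leading one.

Rigorous results mostly concern homogeneous networks. A large enough lead wins
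on regular expanders \cite{MNT}. A uniformly random start is harder, since its
lead is only of order $\sqrt n$. For Erd\H{o}s--R\'enyi graphs, the degree
needed to prove consensus from this start was lowered from $n^{1/2}$
\cite{BCOTT,FKM} to about $n^{2/5}$ \cite{CKLT} and $n^{1/3}$ \cite{Jaffe,KT}.
The strongest result, and the closest to ours, is that of Goel and Sah
\cite{GS}. They reach degree $n^{\varepsilon}$ by proving, through graph
enumeration, that the lead grows by a factor of order $\sqrt d$ per step.
Kanoria and Montanari \cite{KM} had found this growth on regular trees by a
dynamic cavity method. In these settings there is only one macroscopic mode.
Communities have been treated for rules that sample two or three neighbors
\cite{CNS,SS}, and for networks whose edges are resampled during the process
\cite{WWZ,DJW}.

In this paper we solve the competition between several modes for the majority
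rule on a fixed network. For block networks of polynomial degree, we express
the final opinion of every vertex through the initial block averages, provided
that the blocks meet no exact tie. This gives the winner and the limiting
probability of coexistence, and it corrects both criteria of \cite{US}. The
case of one block and a uniform start is the consensus theorem of \cite{GS},
which we do not use.

Our Gaussian recursion is a multi-type version of the cavity process of
\cite{KM}, and the last stage of the proof is an expansion argument as in
\cite{MNT,CKLT}. The main new step is to show that the effect of reversing one
initial opinion is concentrated, right up to the time of saturation. The
Poincar\'e inequality then makes the block averages linear in the initial
state.

\section{Models}

Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A$. The
opinions $\sigma_v(t)=\pm1$ are updated simultaneously by
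\begin{equation}
\sigma_v(t+1)=\sgn h_v(t),\qquad
h_v(t)=\sum_u A_{vu}\sigma_u(t)+\tfrac12\sigma_v(t).
\label{eq:rule}
\end{equation}
The last term means that a vertex keeps its opinion in a tie. The rule is
monotone, and it commutes with reversing all opinions. We call $h_v$ the field
at $v$. As in \cite{US}, we write
\[
\bm{\sigma}(0)=\sum_i c_i\bm{v}_i,\qquad A\bm{v}_i=\lambda_i\bm{v}_i,\qquad
\lambda_1\ge\dots\ge\lambda_n,
\]
where the $\bm{v}_i$ are orthonormal and $\bm{v}_1$ is nonnegative.

\subsection{Block Networks and Initial States}

The vertices are divided into a fixed number of blocks $V_1,\dots,V_q$, of
sizes $n_a$ with $n_a/n\to\nu_a>0$. Fix a symmetric nonnegative $q\times q$
matrix $W$ with no zero row. Distinct vertices $u\in V_a$ and $v\in V_b$ are
joined independently with probability $p_{uv}=W_{ab}d/n$. Throughout,
\[
n^{\varepsilon}\le d=o(n)\qquad\text{for some fixed }\varepsilon>0.
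\]
Put $N=\diag(\nu_a)$, $B=WN$ and $\kappa_a=\sum_bB_{ab}$. The expected degree
in $V_a$ is asymptotic to $\kappa_ad$.

The initial opinions are independent of each other and of $G$. Their mean on
$V_a$ is $\mu_a\in[-1,1]$, which may depend on $n$. We call $\mu=0$ the
\emph{uniform start}. Starts that favor the blocks of high degree are also
allowed. The block averages and their initial scale are
\[
m_a(t)=\frac1{n_a}\sum_{v\in V_a}\sigma_v(t),\qquad
\rho=n^{-1/2}+\max_a|\mu_a|.
\]
Limits are taken as $n\to\infty$, possibly along a subsequence. We write
$o_P$ and $O_P$ for orders in probability, and ``whp'' for ``with probability
tending to one''. The letter $K$ denotes constants independent of $n$. Signs of
vectors are taken coordinatewise.

\subsection{Gain Matrices}

For each block we define a process $\xi_a$, with correlations $C_a$ and
responses $R_a$, by recursion in time. Let $\xi_a(0)$ be a uniform sign, and
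set
\begin{equation}
\xi_a(t+1)=\sgn U_a(t),\qquad U_a(t)=\eta_a(t)+\sum_{j<t}J_a(t,j)\xi_a(j).
\label{eq:xi}
\end{equation}
Here $\eta_a$ is a centered Gaussian process with covariance $Q_a$,
independent of $\xi_a(0)$, and
\[
Q_a=\sum_bB_{ab}C_b,\qquad J_a=\sum_bB_{ab}R_b,\qquad
C_a(t,j)=\EE\,\xi_a(t)\xi_a(j).
\]
To define $R_a$, take a sign sequence $\tau=(\tau_0,\dots,\tau_t)$, $t\ge1$.
Let $\varphi_a^\tau$ be the density of the Gaussian vector
$\bigl(\eta_a(i)+\sum_{l<i}J_a(i,l)\tau_l\bigr)_{0\le i<t}$. The probability
that $\xi_a$ follows $\tau$ is
\[
P_a(\tau)=\frac12\int_{\{\tau_{i+1}y_i>0,\ i<t\}}\varphi_a^\tau .
\]
For $j<t$, let $f_{a,j}(\tau)$ be the integral of $\varphi_a^\tau$ over the
face $y_j=0$ of this orthant. For $t=1$ this means $\varphi_a^\tau(0)$. Set
\begin{equation}
R_a(t,j)=\frac12\sum_{\tau}\tau_t\,\tau_{j+1}\,f_{a,j}(\tau).
\label{eq:R}
\end{equation}
The quantities at time $t$ use only $C$ and $R$ up to time $t-1$. The densities
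exist by induction. Indeed, if all $Q_a$ are positive definite up to time
$t-1$, then every $P_a(\tau)$ is positive, so all $C_a$ and $Q_a$ are positive
definite up to time $t$.

The number $f_{a,t-1}(\tau)$ does not depend on $\tau_t$. We define the
\emph{gain}
\begin{equation}
\gamma_a(t-1)=R_a(t,t-1)=\sum_{\tau_0,\dots,\tau_{t-1}}f_{a,t-1}(\tau)>0 .
\label{eq:gain}
\end{equation}
In particular $\gamma_a(0)=\sqrt{2/(\pi\kappa_a)}$. Put
\[
\Gamma_t=\diag(\gamma_a(t)),\qquad L_0=I,\qquad
L_t=\Gamma_{t-1}B\,\Gamma_{t-2}B\cdots\Gamma_0B .
\]
Finally, define $\Phi_k:\mathbb{R}^q\to\mathbb{R}^q$ by
$\Phi_k(x)_a=\EE\sgn(U_a(k-1)+x_a)$. The variable $U_a(k-1)$ is symmetric, and
it is a nondegenerate Gaussian given $\xi_a(0)$ and the earlier values of
$\eta_a$. Hence $\Phi_k(x)_a$ is continuous, odd and strictly increasing in
$x_a$. All these objects depend only on $B$.

\section{Analytical Studies}

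\subsection{From the Initial State to the Final State}

The first theorem describes the growth of the modes.

\begin{theorem}\label{thm:linear}
Fix $T\ge0$. If $\rho\,d^{T/2}\to0$, then
\[
\EE\bigl\|m(T)-d^{T/2}L_T\,m(0)\bigr\|^2=o(\rho^2d^{T}).
\]
\end{theorem}

The second describes saturation. For a fixed $k\ge1$ we distinguish two cases,
and in each we define a time $t_0$ and a map $\Psi$.
\begin{itemize}
\item[(i)] $\rho\,d^{k/2}\to\infty$, and either $k=1$ or
$\rho\,d^{(k-1)/2}\to0$. Put $t_0=k$ and $\Psi(z)=BL_{k-1}z$.
\item[(ii)] $\rho\,d^{k/2}\to c\in(0,\infty)$. Put $t_0=k+1$ and
$\Psi(z)=B\,\Phi_k(c\,BL_{k-1}z)$.
\end{itemize}
Every sequence of parameters has a subsequence in one of these cases: take the
least $k\ge1$ for which $\rho\,d^{k/2}$ does not tend to zero.

\begin{theorem}\label{thm:final}
Assume (i) or (ii). Suppose that $m(0)/\rho$ converges in law to a vector
$\zeta$ such that $\Psi(\zeta)$ almost surely has no zero coordinate. Define
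\begin{equation}
y(t_0)=\sgn\Psi\bigl(m(0)/\rho\bigr),\qquad y(t+1)=\sgn By(t).
\label{eq:block}
\end{equation}
Then $\sigma_v(t_0)=y_a(t_0)$ for all but $o_P(n)$ vertices $v$ of each block
$V_a$. Moreover, whp the following holds. If no vector $By(t)$, $t\ge t_0$,
has a zero coordinate, then
\[
\sigma_v(t)=y_a(t)\qquad\text{for all } a,\ \text{all } v\in V_a
\text{ and all } t>t_0+1/\varepsilon .
\]
\end{theorem}

For $B$ outside finitely many hyperplanes, $By$ has no zero coordinate for any
$y\in\{\pm1\}^q$. The hypothesis on $\zeta$ always holds for the uniform
start. In that case $\zeta$ is a centered Gaussian vector with covariance
$N^{-1}$. Each coordinate of $\Psi$ increases strictly in the direction
$(1,\dots,1)$, so its zero set has measure zero. For the uniform start,
case (i) reads $d^{k-1}\ll n\ll d^k$, and case (ii) is the critical window
$d^k\sim c^2n$.

We prove the theorems in the next three subsections, and translate them into
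eigenmodes in Sect.~\ref{sec:modes}.

\subsection{Cavity Fields}

We begin with a local limit lemma of a standard kind.

\begin{lemma}\label{lem:llt}
Let $H=\sum_uI_uY_u$, where the $Y_u\in\{\pm1\}^t$ are deterministic and the
$I_u$ are independent Bernoulli$(p_u)$ variables. Assume that $\max p_u\to0$
and that $\sum_up_u$ is of order $d$.
\begin{itemize}
\item[(a)] $\PP(H_j=z)\le K/\sqrt d$, uniformly in $j$, $z$ and the $Y_u$.
\item[(b)] Suppose that $d^{-1/2}\sum p_uY_u\to\beta$ and
$d^{-1}\sum p_uY_uY_u^{\top}\to Q$, with $Q$ positive definite. Then
$H/\sqrt d$ converges in law to the Gaussian vector with mean $\beta$ and
covariance $Q$. For fixed $j$ and a fixed integer $z$, the measures
\[
\sqrt d\;\PP\bigl(H_j=z,\ (H_i/\sqrt d)_{i\ne j}\in\cdot\,\bigr)
\]
converge weakly to the measure whose density is this Gaussian density
restricted to $y_j=0$.
\end{itemize}
\end{lemma}

\begin{proof}
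The characteristic function $\psi$ of $H/\sqrt d$ satisfies
\[
|\psi(\omega)|\le
\exp\Bigl(-\sum_up_u(1-p_u)\bigl(1-\cos(\omega\cdot Y_u/\sqrt d)\bigr)\Bigr).
\]
Fix $\omega_i$ for $i\neq j$, and let $|\omega_j|\le\pi\sqrt d$. Since
$\omega\cdot Y_u=\pm\omega_j+O(1)$, we get
$|\psi(\omega)|\le K\exp(-\omega_j^2/K)$. The Fourier transform of the measure
in (b) is
\[
\frac1{2\pi}\int_{-\pi\sqrt d}^{\pi\sqrt d}
\mathrm{e}^{-\mathrm{i}\omega_jz/\sqrt d}\,\psi(\omega)\,\mathrm{d}\omega_j .
\]
Taking $\omega_i=0$ for $i\ne j$ gives (a). Under the hypotheses of (b),
Taylor expansion gives
$\log\psi(\omega)\to\mathrm{i}\,\omega\cdot\beta-\frac12\omega^\top Q\omega$.
Dominated convergence and L\'evy's continuity theorem give (b). \qed
\end{proof}

For a sign sequence $\tau$, let $\sigma_u^\tau(t)$ be the opinion of $u$ in the
process where $\tau_j$ is added to $h_u(j)$ at each time $j$, and no other
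vertex receives an extra field. It depends only on
$\tau_0,\dots,\tau_{t-1}$.

Fix a horizon $T\ge1$ and a set $S$ of boundedly many vertices. Let $\cF$ be
generated by $G-S$ and the initial opinions outside $S$. Write
$\sigma_u^{\tau,S}$ for $\sigma_u^\tau$ computed in $G-S$. For $s\in S$ and
$t<T$, define the \emph{cavity fields} and their smallest size by
\[
H_s^\tau(t)=\sum_{u\notin S}A_{su}\,\sigma_u^{\tau,S}(t),\qquad
r_s=\min_{t<T,\ \tau}|H_s^\tau(t)|.
\]
Given $\cF$, the pairs $(\sigma_s(0),H_s)$, $s\in S$, are independent, and each
$H_s^\tau$ has the form in Lemma~\ref{lem:llt}.

A \emph{link} is an edge $su$ with $s\in S$ and $u\notin S$. Two distinct links
$su$ and $s'u'$ are \emph{close} if $u$ and $u'$ are at distance at most $T-2$
in $G-S$. Let $Z$ be the number of close pairs. Note that $Z$ and the cavity
fields are independent of the edges inside $S$.

Outside $S$, the true process is the process on $G-S$ with extra fields
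supplied through the links. An extra field at $u'$ cannot affect $u$ before
time $1+\operatorname{dist}_{G-S}(u,u')$. So if the link $su$ is in no close
pair, then $\sigma_u(t)=\sigma_u^{\tau,S}(t)$ for $t<T$, where $\tau=\sigma_s$
is the true trajectory of $s$. At most $2Z$ links are in close pairs.
Therefore, for $t<T$,
\begin{equation}
\Bigl|h_s(t)-H_s^{\sigma_s}(t)-\tfrac12\sigma_s(t)
-\sum_{s'\in S}A_{ss'}\sigma_{s'}(t)\Bigr|\le4Z .
\label{eq:cavity}
\end{equation}
This holds for all initial opinions on $S$. It also holds if extra fields, not
counted in $h_s$, act on $S$.

We shall condition on the presence of a prescribed, possibly empty, set of
edges inside $S$. Call $S$ \emph{clean} if it spans no other edge and $Z=0$.
Ties are rare events, so we need to know that $S$ is usually clean even when
ties occur.

\begin{lemma}\label{lem:clean}
Fix $K_0$ and $S'\subseteq S$. Let $\mathcal{N}$ be the event that
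$r_s\le K_0(1+Z)$ for all $s\in S'$. If $d^T=O(n)$, then
\[
\EE Z=O(d^T/n),\qquad \PP(\mathcal{N})=O(d^{-|S'|/2}).
\]
If $d^T=o(n)$, then $\PP(\mathcal{N},\ S\text{ not clean})=o(d^{-|S'|/2})$.
\end{lemma}

\begin{proof}
All degrees in $G-S$ are at most $Kd$, except with probability smaller than any
power of $n$. Condition on an $\cF$ with this property. Balls of radius $T-2$
then have $O(d^{T-2})$ vertices, and $Z=0$ if $T=1$.

For a fixed integer $l\ge1$, expand $Z^l$ as a sum over $l$-tuples of close
pairs of possible links. The pairs of a tuple form a graph on at most $2l$
links, with boundedly many possible shapes. For a component with $j\ge2$
links, the sum over its placements of the probability that its links are
present is at most
\[
Kd\,\bigl(d^{T-2}\cdot d/n\bigr)^{j-1}=O(d^T/n).
\]
Multiplying over components gives $\EE(Z^l\mid\cF)=O(d^T/n)$.

Conditioning on the presence of at most $2l$ links leaves the other links
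independent. By Lemma~\ref{lem:llt}(a), for $z\ge1$ the conditional probability
that $r_s\le K_0(1+z)$ for all $s\in S'$ is then at most
$(Kz/\sqrt d)^{|S'|}$. The same expansion therefore gives
\[
\PP(\mathcal{N},\,Z=z\mid\cF)\le
z^{-l}\,\EE(Z^l\mid\cF)\,(Kz/\sqrt d)^{|S'|}.
\]
Take $l=|S'|+2$ and sum over $z\ge1$. This yields
$\PP(\mathcal{N},Z\ge1)=O(d^{-|S'|/2}d^T/n)$. Lemma~\ref{lem:llt}(a) also gives
$\PP(\mathcal{N},Z=0)=O(d^{-|S'|/2})$. Finally, an additional edge inside $S$
has probability $O(d/n)=o(1)$, independently of $\mathcal{N}$. \qed
\end{proof}

\subsection{Growth of the Modes}\label{sec:growth}

We prove Theorem~\ref{thm:linear} by induction on $T$, together with two
further statements. If $\rho\,d^{T/2}\to0$, then for every block $b$, sign
sequence $\tau$ and $j\le T$,
\begin{align}
\frac1{n_b}\sum_{u\in V_b}\sigma_u^\tau(T)\sigma_u^\tau(j)
&\longrightarrow C_b(T,j),\label{eq:corr}\\
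\frac{\sqrt d}{n_b}\sum_{u\in V_b}\bigl(\sigma_u^\tau(T)-\sigma_u(T)\bigr)
&\longrightarrow\sum_{i<T}R_b(T,i)\tau_i\label{eq:resp}
\end{align}
in probability. All three statements are asserted for every sequence of
parameters. In particular, the induction hypothesis applies to $G-S$, which is
again a block network.

The case $T=0$ is trivial. Let $T\ge1$ and $\rho\,d^{T/2}\to0$. Then $\mu\to0$
and $d^T=o(n)$. Probabilities involving $S$ depend only on the blocks of its
vertices, so the estimates below are uniform in $S$.

\paragraph{Step 1: the law of the cavity fields.}
For $t<T$, Theorem~\ref{thm:linear} at time $t$ shows that the block averages
in $G-S$ are $O_P(\rho\,d^{t/2})=o_P(d^{-1/2})$. Combine this with
(\ref{eq:corr}) and (\ref{eq:resp}) at time $t$. For $s\in S\cap V_a$ and
$j\le t<T$ we obtain, in probability,
\begin{equation}
\begin{aligned}
\frac1{\sqrt d}\sum_{u\notin S}p_{su}\sigma_u^{\tau,S}(t)
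&\to\sum_{i<t}J_a(t,i)\tau_i,\\
\frac1d\sum_{u\notin S}p_{su}\sigma_u^{\tau,S}(t)\sigma_u^{\tau,S}(j)
&\to Q_a(t,j).
\end{aligned}
\label{eq:moments}
\end{equation}
Now let $\tau=(\tau_0,\dots,\tau_t)$ with $1\le t\le T$. Fix real numbers $e_i$
and an integer $z$, and let $E_i$ be the event
$\tau_{i+1}(H_s^\tau(i)+e_i)>0$. Lemma~\ref{lem:llt}(b) gives, in probability,
\begin{align}
\PP\bigl(\sigma_s(0)=\tau_0,\ E_i\text{ for }i<t\bigm|\cF\bigr)
&\to P_a(\tau),\label{eq:orthant}\\
\sqrt d\;\PP\bigl(\sigma_s(0)=\tau_0,\ H_s^\tau(j)=z,\
E_i\text{ for }i<t,\,i\ne j\bigm|\cF\bigr)
&\to\tfrac12f_{a,j}(\tau).\label{eq:face}
\end{align}
The limits do not depend on the $e_i$ or on $z$. The left sides are bounded by
a constant, by Lemma~\ref{lem:llt}(a). We may therefore multiply these
relations over distinct $s\in S$ and take expectations.

\paragraph{Step 2: the response of one vertex.}
Take $S=\{s\}$ or $S=\{s,s'\}$ inside $V_b$, with no prescribed edges. For a
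sequence $x$ with entries in $\{-1,0,1\}$, define
\[
\hat\sigma_s^x(0)=\sigma_s(0),\qquad
\hat\sigma_s^x(t+1)=
\sgn\bigl(H_s^{\hat\sigma_s^x}(t)+\tfrac12\hat\sigma_s^x(t)+x_t\bigr).
\]
These families of trajectories are independent for different $s$, given $\cF$.
If $S$ is clean, (\ref{eq:cavity}) shows that
$\sigma_s^\tau=\hat\sigma_s^\tau$ and $\sigma_s=\hat\sigma_s^0$ up to time $T$.
The set $S$ is clean whp, and by (\ref{eq:orthant}) the conditional law of
$\hat\sigma_s^\tau$ tends to $P_b$. Hence the first two moments of the left
side of (\ref{eq:corr}) tend to $C_b(T,j)$ and $C_b(T,j)^2$. This proves
(\ref{eq:corr}).

For (\ref{eq:resp}), denote its right side by $\bar R$, and put
\[
D_s=\sqrt d\,\bigl(\sigma_s^\tau(T)-\sigma_s(T)\bigr),\qquad
\hat D_s=\sqrt d\,\bigl(\hat\sigma_s^\tau(T)-\hat\sigma_s^0(T)\bigr).
\]
Change $x$ from $0$ to $\tau$ one coordinate at a time. Changing $x_j$ alters
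the event that $\hat\sigma_s^x$ follows a given trajectory $\tau'$ by exactly
one integer value of $H_s^{\tau'}(j)$. This value is added if
$\tau_j\tau'_{j+1}=1$ and removed otherwise. By (\ref{eq:face}) and
(\ref{eq:R}),
\[
\EE(\hat D_s\mid\cF)\to
\frac12\sum_{j<T}\sum_{\tau'}\tau'_T\,\tau_j\tau'_{j+1}f_{b,j}(\tau')=\bar R
\]
boundedly in probability. Thus $\EE\hat D_s\to\bar R$ and
$\EE\hat D_s\hat D_{s'}\to\bar R^2$.

If $D_s\ne0$, the runs with and without the extra field first differ at $s$.
One step earlier $|h_s|\le1$, so $r_s\le K(1+Z)$ by (\ref{eq:cavity}).
Similarly, $\hat D_s\neq0$ forces $r_s\le K$. Both variables are at most
$2\sqrt d$ in size, and they agree when $S$ is clean. Lemma~\ref{lem:clean} now
gives $\EE D_s\to\bar R$ and $\EE D_sD_{s'}\to\bar R^2$. Since
$D_s^2\le4d=o(n)$, the average of $D_s$ over $V_b$ tends to $\bar R$ in $L^2$.
This proves (\ref{eq:resp}).

\paragraph{Step 3: the spread of one reversed opinion.}
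Fix $v\in V_a$. Run the process twice on $G$, with $\sigma_v(0)=+1$ and with
$\sigma_v(0)=-1$, keeping the other initial opinions the same. Let $\Delta_t$
be the set where the runs differ at time $t$, and let $X=|\Delta_T\cap V_b|$.
We claim that
\begin{equation}
\EE\bigl(X-d^{T/2}\chi\bigr)^2=o(d^T),\qquad
\chi=(B\Gamma_0B\Gamma_1\cdots B\Gamma_{T-1})_{ab}.
\label{eq:damage}
\end{equation}

Let $t(u)$ be the first time $t$ with $u\in\Delta_t$. Call a path
$v=s_0,s_1,\dots,s_l$ of $G$ \emph{active} if
$t(s_0)<\dots<t(s_l)\le T$. A vertex other than $v$ can first differ only after
one of its neighbors has differed. So every $u$ with $t(u)\le T$ is the end of
an active path, of length at most $t(u)$.

We first show that, for any bounded set $S$ containing $v$,
\begin{equation}
s\in S\setminus\{v\},\quad t(s)\le T\quad\Longrightarrow\quad r_s\le K(1+Z).
\label{eq:neartie}
\end{equation}
Put $t=t(s)-1$, and let $u\in\Delta_t\setminus S$ be a neighbor of $s$. An
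active path to $u$ avoids $s$ and has length at most $T-1$. Let $s'$ be its
last vertex in $S$, and let $u'$ be the next vertex. Then $s'u'$ and $su$ are
close links. Hence $s$ has at most $|S|+2Z$ neighbors in $\Delta_t$. Its fields
at time $t$ in the two runs have opposite signs, so both are at most
$2(|S|+2Z)$ in size. Now (\ref{eq:cavity}) gives (\ref{eq:neartie}).

Next let $S$ consist of one prescribed path of length $T$ from $v$, or of two
such paths sharing only $v$. Condition on their edges being present. We show
that
\begin{equation}
\PP(\text{the paths are active})=(1+o(1))
\prod_{\text{paths}}\ \prod_{i=1}^T\frac{\gamma_{a_i}(i-1)}{\sqrt d},
\label{eq:path}
\end{equation}
where $a_i$ is the block of the vertex $s_i$ of the path.

Suppose that $S$ is clean. By (\ref{eq:cavity}), a difference between the runs
advances at most one edge of $S$ per step. So $s_i$ has the same trajectory
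$\tau^i=(\tau^i_0,\dots,\tau^i_{i-1})$ in both runs, and the path is active
exactly when $s_i\in\Delta_i$ for all $i$. Put $\tau^{T+1}=0$. The path is
active with given trajectories $\tau^1,\dots,\tau^T$ if and only if, for
$1\le i\le T$,
\begin{equation}
\begin{aligned}
&\sigma_{s_i}(0)=\tau_0^i,\\
&\tau^i_{j+1}\bigl(H_{s_i}^{\tau^i}(j)+\tfrac12\tau_j^i
+\tau_j^{i-1}+\tau_j^{i+1}\bigr)>0\qquad(0\le j\le i-2),\\
&H_{s_i}^{\tau^i}(i-1)+\tfrac12\tau^i_{i-1}+\tau^{i+1}_{i-1}
\in\{-\tfrac12,\tfrac12\}.
\end{aligned}
\label{eq:array}
\end{equation}
The last line says that the vote of $s_{i-1}$ decides the update of $s_i$.

Now regard (\ref{eq:array}) as an event, whether or not $S$ is clean. Its first
two lines determine the array $(\tau^i)$ recursively in time, so different
arrays give disjoint events. For a fixed array, the conditions at different
vertices are independent given $\cF$. The last line allows two integer values
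of the cavity field. By (\ref{eq:face}), the conditions at $s_i$ thus have
conditional probability $d^{-1/2}(f_{a_i,i-1}(\tau^i)+o_P(1))$. Multiply over
the vertices, take expectations, and sum over arrays using (\ref{eq:gain}).
The result is the right side of (\ref{eq:path}). Both activity and
(\ref{eq:array}) imply $r_s\le K(1+Z)$ on $S\setminus\{v\}$, the former by
(\ref{eq:neartie}). So the outcomes where $S$ is not clean are negligible for
both, by Lemma~\ref{lem:clean}. This proves (\ref{eq:path}).

Let $X^+$ count all active paths ending in $V_b$. Let $X^-$ count those of
length $T$ whose vertex set is clean. A path counted by $X^-$ ends in
$\Delta_T$. It is the only path of length at most $T$ between its endpoints,
since any other would use an additional edge inside $S$ or a close pair of
links. Hence
\[
X^-\le X\le X^+ .
\]
The expected number of paths from $v$ through blocks $a_1,\dots,a_T$ is
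$(1+o(1))d^T\prod_iB_{a_{i-1}a_i}$, where $a_0=a$. Thus (\ref{eq:path}), which
also holds with cleanness imposed, gives $\EE X^-=d^{T/2}(\chi+o(1))$.

To bound $\EE(X^+)^2$, consider pairs of paths whose union has $j$ vertices
besides $v$. There are $O(n^j)$ such pairs. The union is connected, so it is
present with probability $O((d/n)^j)$. Given this, both paths are active with
probability $O(d^{-j/2})$, by (\ref{eq:neartie}) and Lemma~\ref{lem:clean}.
These pairs contribute $O(d^{j/2})$, which is $o(d^T)$ for $j<2T$. If $j=2T$,
the paths have length $T$ and share only $v$, so (\ref{eq:path}) applies. We
get $\EE(X^+)^2=d^T(\chi^2+o(1))$. The inequality
\[
\EE(X-d^{T/2}\chi)^2\le\EE(X^+)^2-2d^{T/2}\chi\,\EE X^-+d^T\chi^2
\]
completes the proof of (\ref{eq:damage}).

\paragraph{Step 4: summing over the initial opinions.}
Put $F=m_b(T)-d^{T/2}(L_Tm(0))_b$. Let $\partial_vF$ be half the difference
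between its values at $\sigma_v(0)=+1$ and $\sigma_v(0)=-1$. By monotonicity,
$\partial_vm_b(T)=X/n_b$. Since $B^\top=NBN^{-1}$, we have
$\chi=(\nu_b/\nu_a)(L_T)_{ba}$. So (\ref{eq:damage}) says that
\begin{equation}
\max_v\|\partial_vF\|_{L^2}=o(d^{T/2}/n).
\label{eq:grad}
\end{equation}
This holds for every sequence of parameters with $\rho\,d^{T/2}\to0$. It
therefore holds uniformly over the initial means $z\mu$, $0\le z\le1$.

For fixed $G$, the function $F$ is odd in the initial state, so it has mean zero
at $z=0$. Write $\mu_v=\mu_a$ for $v\in V_a$. The Margulis--Russo formula and
the Poincar\'e inequality for product measures \cite{OD} give
\begin{align*}
\EE_\mu(F\mid G)&=\int_0^1\sum_v\mu_v\,\EE_{z\mu}(\partial_vF\mid G)\,\mathrm{d}z,\\
\operatorname{Var}_\mu(F\mid G)&\le\sum_v\EE_\mu\bigl((\partial_vF)^2\mid G\bigr).
\end{align*}
By (\ref{eq:grad}) and Minkowski's inequality,
\[
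\|F\|_{L^2}\le\bigl(n\max_a|\mu_a|+\sqrt n\bigr)\,o(d^{T/2}/n)
=o(\rho\,d^{T/2}).
\]
This completes the induction and proves Theorem~\ref{thm:linear}. \qed

\subsection{Saturation of the Modes}

We now prove Theorem~\ref{thm:final}. Let $\bar A$ be the $n\times n$ matrix
equal to $W_{ab}d/n$ on $V_a\times V_b$, including the diagonal. Put
$B^{(n)}_{ab}=W_{ab}n_b/n$, so that $B^{(n)}\to B$. For independent edges with
probabilities $O(d/n)$ and $d\ge\log n$, whp $\|A-\EE A\|=O(\sqrt d)$ in
operator norm \cite[Theorem 5.2]{LR}. Hence whp
\begin{equation}
\|A+\tfrac12I-\bar A\|\le K\sqrt d .
\label{eq:norm}
\end{equation}
The vector $\bar A\bm{\sigma}(t)$ equals $d\,(B^{(n)}m(t))_a$ on $V_a$. By
(\ref{eq:norm}), its squared distance from $h(t)$ is at most $K^2dn$. Therefore
\begin{equation}
\#\bigl\{v\in V_a:\sigma_v(t+1)\ne\sgn(B^{(n)}m(t))_a\bigr\}
\le\frac{K^2n}{d\,(B^{(n)}m(t))_a^2}.
\label{eq:wrong}
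\end{equation}
By hypothesis, the coordinates of $\Psi(m(0)/\rho)$ are bounded away from zero
in probability.

In case (i), Theorem~\ref{thm:linear} gives
\[
\sqrt d\,B^{(n)}m(k-1)=\rho\,d^{k/2}\bigl(\Psi(m(0)/\rho)+o_P(1)\bigr).
\]
For $k=1$ this is immediate without the theorem. The first assertion now
follows from (\ref{eq:wrong}).

In case (ii) we have $d^k=O(n)$, and $x=d^{k/2}BL_{k-1}m(0)$ is bounded in
probability. Use cavity fields with horizon $T=k$ and
$S=\{s,s'\}\subseteq V_a$. The results of Sect.~\ref{sec:growth} apply to $G-S$
at all times $t\le k-1$. So (\ref{eq:moments}) still holds, except that the
mean at time $k-1$ has the additional term $x_a+o_P(1)$. Here we used that
deleting $S$ changes $x$ by $O(d^{k/2}/n)=o(1)$.

By Lemma~\ref{lem:clean}, $Z=O_P(1)$, while $r_s\to\infty$ in probability by
Lemma~\ref{lem:llt}(a). Thus (\ref{eq:cavity}) gives $\sigma_s=\hat\sigma_s^0$
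up to time $k$ whp, and likewise for $s'$. Given $\cF$, the variables
$\hat\sigma_s^0(k)$ and $\hat\sigma_{s'}^0(k)$ are independent. Their
conditional means are $\Phi_k(x)_a+o_P(1)$, by the central limit theorem in
Lemma~\ref{lem:llt}(b), which is uniform over bounded means by compactness.
Hence
\[
\EE\bigl[(\sigma_s(k)-\Phi_k(x)_a)(\sigma_{s'}(k)-\Phi_k(x)_a)\bigr]\to0 .
\]
Averaging over $s,s'$ gives $m(k)=\Phi_k(x)+o_P(1)$, and so
$B^{(n)}m(k)=\Psi(m(0)/\rho)+o_P(1)$. The first assertion again follows from
(\ref{eq:wrong}).

It remains to remove the exceptional vertices. For $y\in\{\pm1\}^q$, let
$\bm{\sigma}^y$ be the state equal to $y_a$ on $V_a$. Bernstein's inequality
gives a constant $\delta>0$ for which the following holds whp. Whenever $By$
has no zero coordinate, the field of $\bm{\sigma}^y$ at every $v\in V_a$ has
the sign of $(By)_a$ and size greater than $2\delta d$.

Let a state $\bm{\sigma}$ differ from such a $\bm{\sigma}^y$ at
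$l\le\delta n/(2\max W_{ab})$ vertices. The entries of
$\bar A(\bm{\sigma}-\bm{\sigma}^y)$ are at most $\delta d$ in size. By
(\ref{eq:norm}), the rest of the difference between the two fields has squared
norm at most $4K^2dl$. So the next state differs from
$\bm{\sigma}^{\sgn By}$ at no more than $4K^2l/(\delta^2d)$ vertices. We iterate
this bound from time $t_0$. Since $d\ge n^\varepsilon$, no exceptional vertex
remains after $\lfloor1/\varepsilon\rfloor+1$ steps, and none appears later.
This proves Theorem~\ref{thm:final}. \qed

\subsection{Eigenmodes, Consensus and Coexistence}\label{sec:modes}

Throughout this subsection the start is uniform. The vector
$g=\sqrt n\,N^{1/2}m(0)$ is then asymptotically standard Gaussian. Put
\[
M=N^{1/2}WN^{1/2}=N^{1/2}BN^{-1/2}.
\]
Let $\phi$ be a unit eigenvector of $M$ with a simple nonzero eigenvalue. By
(\ref{eq:norm}) and the Davis--Kahan theorem, the corresponding $\bm{v}_i$,
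suitably signed, is within $o_P(1)$ in norm of the vector equal to
$\phi_a/\sqrt{n_a}$ on $V_a$. Since $\bm{\sigma}(0)$ is independent of $A$ and
has identity covariance,
\begin{equation}
c_i=\phi\cdot g+o_P(1).
\label{eq:ci}
\end{equation}

First we consider networks with equal expected degrees. Here the adjacency
eigenmodes do decide the outcome, once they are correctly weighted.

\begin{corollary}\label{cor:modes}
Suppose that all $\kappa_a$ are equal and that $d^{k-1}\ll n\ll d^k$. Then
$y(k)=\sgn B^km(0)$ in (\ref{eq:block}), and at all but $o_P(n)$ vertices
\begin{equation}
\bm{\sigma}(k)=\sgn\sum_{i:\,|\lambda_i|>d^{3/4}}\lambda_i^k\,c_i\,\bm{v}_i .
\label{eq:modes}
\end{equation}
In particular, let $\nu=(\frac12,\frac12)$, $W_{11}=W_{22}=1+\theta$ and
$W_{12}=1-\theta$, with $0<|\theta|<1$. Then
\begin{equation}
\PP(\text{both opinions survive forever})\longrightarrow
\frac2\pi\arctan|\theta|^k .
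\label{eq:arctan}
\end{equation}
Up to probability $o(1)$, survival is the event $|\theta|^k|c_*|>|c_1|$, where
$c_*=c_2$ if $\theta>0$ and $c_*=c_n$ if $\theta<0$.
\end{corollary}

\begin{proof}
By induction on time, $C_a$ and $R_a$ do not depend on $a$. So each $\Gamma_t$
is a positive scalar, and $BL_{k-1}$ is a positive multiple of $B^k$.

Let $A_*=\sum\lambda_i\bm{v}_i\bm{v}_i^\top$, summed over the indices in
(\ref{eq:modes}). The nonzero eigenvalues of $\bar A$ have order $d$. By
(\ref{eq:norm}) and Weyl's inequality, whp $A_*$ has rank at most $q$ and
$\|A_*-\bar A\|=O(\sqrt d)$. Then $A_*^k-\bar A^k$ has rank at most $2q$ and
Frobenius norm $O(d^{k-1/2})$. By independence,
\[
\|(A_*^k-\bar A^k)\bm{\sigma}(0)\|^2=O_P(d^{2k-1}).
\]
The entries of $\bar A^k\bm{\sigma}(0)$ are $d^k((B^{(n)})^km(0))_a$. They are
of exact order $d^k/\sqrt n$ in probability, and whp their signs are $y_a(k)$.
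Hence $A_*^k\bm{\sigma}(0)$ has the same signs at all but $O_P(n/d)$ vertices.
With Theorem~\ref{thm:final}, this proves (\ref{eq:modes}).

In the two-block case, $B$ has eigenvalues $1$ and $\theta$. Put
$g_\pm=(g_1\pm g_2)/\sqrt2$. Then $B^km(0)$ is a positive multiple of
$(g_++\theta^kg_-,\ g_+-\theta^kg_-)$. Its coordinates have opposite signs
exactly when $|g_+|<|\theta|^k|g_-|$. The recursion (\ref{eq:block}) has no
ties. It fixes a split state if $\theta>0$ and reverses it at every step if
$\theta<0$. The ratio $g_+/g_-$ is asymptotically standard Cauchy, which gives
(\ref{eq:arctan}). The last assertion follows from (\ref{eq:ci}). \qed
\end{proof}

If $d=n^\alpha$ and $1/\alpha$ is not an integer, then
$k=\lceil1/\alpha\rceil$. The limiting coexistence probability is thus a step
function of $\alpha$. For $\theta=1/2$ it is about $0.156$ when
$1/2<\alpha<1$, and about $0.079$ when $1/3<\alpha<1/2$. Case (ii) of
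Theorem~\ref{thm:final} gives the crossover at each jump.

Secondly, we allow unequal degrees and assume that all $W_{ab}$ are positive.
Put
\[
\Lambda=\max_{a,a',b,b'}\log\frac{W_{ab}W_{a'b'}}{W_{ab'}W_{a'b}},\qquad
\vartheta=\tanh(\Lambda/4)<1 .
\]

\begin{corollary}\label{cor:consensus}
There is a positive vector $w$, depending only on $B$, with the following
property. If $d\le n^\alpha$ with $0<\alpha\le1$, then
\[
\liminf_{n\to\infty}\PP\bigl(\text{consensus is reached on }
\sgn(w\cdot m(0))\bigr)\ \ge\ 1-\frac{q\Lambda}4\,\vartheta^{1/\alpha-1}.
\]
If $W$ has rank one, then whp consensus is reached on the initial majority
weighted by expected degree.
\end{corollary}

\begin{proof}
The Hilbert distance between positive row vectors $\ell,\ell'$ is
$\max_{a,b}\log(\ell_a\ell'_b/\ell_b\ell'_a)$. Right multiplication by a
positive diagonal matrix preserves it. By Birkhoff's theorem \cite{Bir}, right
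multiplication by $B$ contracts it by the factor $\vartheta$, and maps all
nonzero nonnegative vectors into a set of diameter $\Lambda$. Thus the closed
cones $\{\ell BL_{k-1}:\ell\ge0\}$, which decrease with $k$, have diameter at
most $\Lambda\vartheta^{k-1}$. Let $w$ span their intersection.

Two positive vectors at Hilbert distance $D$ can be scaled so that all ratios
of their coordinates lie within $\tanh(D/2)$ of one. The sine of the angle
between them is then at most $D/2$, so the angle is at most $\pi D/4$. Their
inner products with a standard Gaussian vector differ in sign with probability
equal to this angle divided by $\pi$. Apply this to $wN^{-1/2}$ and each row of
$BL_{k-1}N^{-1/2}$. All coordinates of $BL_{k-1}m(0)$ then have the sign of
$w\cdot m(0)$, except with probability at most
$q\Lambda\vartheta^{k-1}/4+o(1)$.

Since $\Phi_k$ preserves signs, $y(t_0)$ is the corresponding consensus in both
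cases (i) and (ii), and no tie follows. Every subsequence has a further
subsequence in one of these cases, with $k\ge1/\alpha$. So
Theorem~\ref{thm:final} gives the bound. If $W$ has rank one, then $\Lambda=0$
and $w_a$ is proportional to $\nu_a\kappa_a$. \qed
\end{proof}

Finally, when degrees are unequal the gains can turn $w$ far away from the
leading eigenvector, however many steps the linear growth lasts.

\begin{corollary}\label{cor:fail}
For every $\delta>0$ there is a two-block model with positive $W$ such that,
for all $n^\varepsilon\le d=o(n)$ and all $\varepsilon>0$, consensus is reached
whp and
\[
\limsup_{n\to\infty}
\bigl|\PP(\text{the winner is }\sgn c_1)-\tfrac12\bigr|\le\delta .
\]
\end{corollary}

\begin{proof}
For $\beta>0$ and $u=\sqrt{\nu_2/\nu_1}$, choose $W$ so that
\[
M=\begin{pmatrix}2&\beta\\ \beta&1\end{pmatrix},\qquad
B=\begin{pmatrix}2&\beta u\\ \beta/u&1\end{pmatrix}.
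\]
As $\beta\to0$, the leading eigenvector $\phi$ of $M$ tends to $(1,0)$. Fix
$\beta$ so small that $\phi\cdot g$ and $\beta g_1+g_2$ have the same sign with
limiting probability within $\delta/2$ of $1/2$.

Now let $u$ be large, so that $V_1$ is a small block of hubs. Both coordinates
of $By$ have the sign of $y_2$ for every $y\in\{\pm1\}^2$. By
Theorem~\ref{thm:final}, applied along subsequences, consensus is reached whp.

Since $d=o(n)$, we always have $k\ge2$. The coordinates of $BL_{k-1}m(0)$ are
therefore nontrivial nonnegative combinations of those of $M\Gamma_0Mg$. If the
latter have a common sign, that sign wins, in case (i) as well as in case (ii).
Row $a$ of $M\Gamma_0M$ is
\[
M_{a1}\gamma_1(0)\,(2,\beta)+M_{a2}\gamma_2(0)\,(\beta,1),\qquad
\frac{\gamma_1(0)}{\gamma_2(0)}=\Bigl(\frac{1+\beta/u}{2+\beta u}\Bigr)^{1/2}.
\]
As $u\to\infty$, both rows tend in direction to $(\beta,1)$. So for a large
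fixed $u$, chosen independently of $k$, the winner is $\sgn(\beta g_1+g_2)$
with probability at least $1-\delta/2-o(1)$. Together with (\ref{eq:ci}), this
proves the claim. \qed
\end{proof}

\section{Discussion and Conclusion}

Although the majority rule is discontinuous, it acts linearly on small block
averages. A change of opinion is passed on only by vertices that are nearly
tied, and these make up a fraction of order $d^{-1/2}$. Each step therefore
multiplies the block averages by $\sqrt d\,\Gamma_tB$, until the mean fields
exceed their fluctuations.

This settles the two criteria of \cite{US} for block networks of polynomial
degree. With equal expected degrees, the quantities to compare are
$\lambda_i^kc_i$ rather than $c_i$. For two symmetric communities the second
mode is initially the stronger one with limiting probability $1/2$, whereas
coexistence has the smaller probability (\ref{eq:arctan}). Sparser networks
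give the leading mode more steps to overtake the other, so they reach
consensus more often. With unequal degrees, the first gain is proportional to
$\kappa_a^{-1/2}$, because hubs are seldom tied. The leading adjacency
eigenvector ignores this effect, and Corollary~\ref{cor:fail} shows that it can
lose almost all predictive value.

The theorems require finitely many blocks and degrees of at least
$n^\varepsilon$, and they do not follow the process past an exact tie in
(\ref{eq:block}). They make no claim about networks of bounded mean degree,
such as those simulated in \cite{US}. Within their range, the final opinion of
every vertex is whp an explicit function of the $q$ initial block averages.

\begin{thebibliography}{99}

\bibitem{US} M.~Uchida, S.~Shirayama: Eigenmode of decision-by-majority process
on complex networks. arXiv:0710.1156 (2007)

\bibitem{MNT} E.~Mossel, J.~Neeman, O.~Tamuz: Majority dynamics and aggregation
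of information in social networks. arXiv:1207.0893 (2012)

\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz, L.-Y.~Tan:
Convergence, unanimity and disagreement in majority dynamics on unimodular
graphs and random graphs. arXiv:1405.2486 (2014)

\bibitem{FKM} N.~Fountoulakis, M.~Kang, T.~Makai: Resolution of a conjecture on
majority dynamics: rapid stabilisation in dense random graphs.
arXiv:1910.05820 (2019)

\bibitem{CKLT} D.~Chakraborti, J.H.~Kim, J.~Lee, T.~Tran: Majority dynamics on
sparse random graphs. arXiv:2105.12709 (2021)

\bibitem{Jaffe} S.~Jaffe: A new bound in majority dynamics on random graphs.
arXiv:2503.14401 (2025)

\bibitem{KT} J.H.~Kim, B.~Tran: A new density limit for unanimity in majority
dynamics on random graphs. arXiv:2503.07447 (2025)

\bibitem{GS} G.~Goel, A.~Sah: Majority dynamics on sparse random graphs.
arXiv:2609.14957 (2026)

\bibitem{KM} Y.~Kanoria, A.~Montanari: Majority dynamics on trees and the
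dynamic cavity method. Ann. Appl. Probab. \textbf{21}, 1694--1748 (2011)

\bibitem{CNS} E.~Cruciani, E.~Natale, G.~Scornavacca: Distributed community
detection via metastability of the 2-choices dynamics. arXiv:1805.01406 (2018)

\bibitem{SS} N.~Shimizu, T.~Shiraga: Phase transitions of best-of-two and
best-of-three on stochastic block models. arXiv:1907.12212 (2019)

\bibitem{WWZ} H.~Wang, J.~Wei, Z.~Zhang: Consensus on dynamic stochastic block
models: fast convergence and phase transitions. arXiv:2209.03999 (2022)

\bibitem{DJW} I.~Dumitriu, M.~Ju, H.-X.~Wang: Majority dynamics on assortative
sparse stochastic block models. arXiv:2607.24652 (2026)

\bibitem{OD} R.~O'Donnell: \textit{Analysis of Boolean Functions} (Cambridge
University Press, 2014)

\bibitem{LR} J.~Lei, A.~Rinaldo: Consistency of spectral clustering in
stochastic block models. Ann. Statist. \textbf{43}, 215--237 (2015)

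\bibitem{Bir} G.~Birkhoff: Extensions of Jentzsch's theorem. Trans. Amer. Math.
Soc. \textbf{85}, 219--227 (1957)

\end{thebibliography}

\end{document}
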